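\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QM}{\widetilde{\mathcal M}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\sm}{sm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}
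\allowdisplaybreaks

\title{Algebraic independence of false and partial Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Pandey, and van Ittersum showed that their false and partial Eisenstein series generate differential algebras, and predicted that certain of these series are free generators. We prove this and determine all relations. More generally, we find all algebraic relations, over the field of differentially algebraic functions, among the Taylor coefficients of the partial theta function at any points $z(\tau)$ which are holomorphic near a real number. We then construct a quasimodular completion of the whole algebra which commutes with differentiation and transforms under $\SL$ instead of $\Gamma_0(3)$. Finally, we give a combinatorial interpretation of the Fourier coefficients of the false Eisenstein series, which proves their positivity.
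\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\tau\in\HH$ and $z\in\C$, and put $q:=e^{2\pi i\tau}$, $x:=2\pi iz$, and $\zeta:=e^x$. To a sequence $\{f_k\}_{k\in\N}$ we attach the series $\mathbf f(x):=\sum_{k\ge1}f_k\frac{x^k}{k!}$, with even part $\mathbf f^+$ and odd part $\mathbf f^-$. The Eisenstein series are $G_k:=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n$ for even $k$, and $G_k:=0$ for odd $k$. They are encoded in the Jacobi theta function through the identity \cite{Zag91}
\begin{equation}\label{eq:theta}
\vartheta(z;\tau):=i\sum_{n\in\Z}\left(\frac{-4}{n}\right)\zeta^{\frac n2}q^{\frac{n^2}8}=ix\,\eta^3(\tau)e^{-2\mathbf G(x)},
\end{equation}
where $\eta$ is the Dedekind eta function. The algebra $\QM$ of quasimodular forms which they generate is stable under $D:=q\frac{\partial}{\partial q}$, and it is the polynomial ring in $G_2$, $G_4$, and $G_6$.

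Bringmann, Pandey, and van Ittersum \cite{BPvI} replaced $\vartheta$ by the one-sided sums
\[
T(z;\tau):=2i\sum_{n\ge1}\left(\frac{-4}{n}\right)\zeta^{\frac n2}q^{\frac{n^2}8},\qquad
\mathfrak H(z;\tau):=2i\sum_{n\ge1}\left(\frac{12}{n}\right)\zeta^{\frac n2}q^{\frac{n^2}{24}}.
\]
Their \emph{partial Eisenstein series} $g_k$ and \emph{false Eisenstein series} $h_k$ are given by
\begin{equation}\label{eq:gh}
T(z;\tau)=T(0;\tau)e^{-\mathbf g(x)},\qquad \mathfrak H(z;\tau)=\mathfrak H(0;\tau)e^{-\mathbf h(x)}.
\end{equation}
Let $\mathcal T:=\C[g_1,g_2,\ldots]$ and $\mathcal H:=\C[h_1,h_2,\ldots]$, and let $\mathcal U$ be the algebra generated by both. By \cite[Theorems 1.3 and 1.4]{BPvI}, these algebras are stable under $D$, with
\begin{equation}\label{eq:D}
2mD(f_k)=f_{k+2}-\sum_{j=0}^k\binom kj f_{j+1}f_{k-j+1}\qquad\text{for }(f,m)\in\{(g,1),(h,3)\},
\end{equation}
and $\mathcal H=\QM[h_1,h_3,h_5,\ldots]$. In the remarks following these theorems it is predicted, on numerical grounds, that this presentation of $\mathcal H$ is free, and that $\QM[g_1,g_2,g_4,g_6,\ldots]$ is free as well. Our first result confirms both predictions, jointly and over a much larger field. Let $\mathcal D$ be the field of meromorphic functions on $\HH$ which satisfy an algebraic differential equation over $\C$. It contains $\tau$, $q$, and the quasimodular forms of every level.

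\begin{theorem}\label{thm:free}
The following statements hold.
\begin{enumerate}
\item The functions $g_1,g_2,g_4,g_6,\ldots,h_1,h_3,h_5,\ldots$ are algebraically independent over $\mathcal D$. Together with $G_2$, $G_4$, and $G_6$, they freely generate $\mathcal U$.
\item The ideal of all relations over $\QM$ among the $g_k$ and $h_k$, $k\in\N$, is generated by the coefficients of the two identities
\begin{equation}\label{eq:rel}
\sinh\left(\mathbf g^-(x)\right)=g_1x\,e^{\mathbf g^+(x)-2\mathbf G(x)},\qquad
\cosh\left(\mathbf h^-(x)\right)=e^{\mathbf h^+(x)-2\mathbf G(2x)+2\mathbf G(x)}.
\end{equation}
\item We have $\mathcal T\cap\mathcal H=\C$. In particular, $\mathcal T$ contains no nonconstant element of $\QM$.
\end{enumerate}
\end{theorem}

Since \eqref{eq:rel} is homogeneous, $\mathcal U$ is graded, with $G_k$, $g_k$, and $h_k$ of \emph{weight} $k$. The algebra $\mathcal U$ arose from the rank generating function of unimodal sequences. With $(a)_n:=\prod_{j=0}^{n-1}(1-aq^j)$, this function and its exponential Taylor coefficients $u_k$ are defined by
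\[
U(\zeta;q):=\sum_{n\ge0}\frac{q^n}{(\zeta q)_n(\zeta^{-1}q)_n}=:\frac{\sin(\pi z)}{\pi z}U(1;q)e^{2\mathbf u(x)}.
\]
One has $u_k=0$ for odd $k$, and $u_k\in\mathcal U$ by \cite[Theorem 1.7]{BPvI}.

\begin{corollary}\label{cor:u}
The function $u_k$ is homogeneous of weight $k$. The functions $u_2,u_4,\ldots$ are algebraically independent over $\mathcal D$, and $\mathcal U$ is the polynomial ring over $\mathcal H$ in $g_1,u_2,u_4,\ldots$.
\end{corollary}

Theorem \ref{thm:free} concerns the expansions of $T$ at two torsion points. We deduce it from a result in which the points need not be torsion and may move with $\tau$. Fix $\xi\in\R$. Let $\mathcal O$ be the ring of germs of holomorphic functions at $\tau=\xi$, and let $K$ be its field of fractions. Let $\KK$ be the field of germs of meromorphic functions on half-discs $\{\tau\in\HH:|\tau-\xi|<\varepsilon\}$ which satisfy an algebraic differential equation over $K$. Thus $\KK$ contains $K$ and $\mathcal D$.

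By a \emph{pair} $(m,z)$ we mean a squarefree $m\in\N$ together with some $z\in\mathcal O$. Put $\Lambda_m:=\Z+\Z m\tau\subset\mathcal O$. Two pairs $(m_1,z_1)$ and $(m_2,z_2)$ are \emph{equivalent} if $m_1=m_2$ and $z_2\in\pm z_1+\Lambda_{m_1}$. We set
\[
S(m,z):=\begin{cases}\{0,2,4,\ldots\}&\text{if }z\in\Lambda_m,\\ \{1,3,5,\ldots\}&\text{if }z\notin\Lambda_m\text{ and }2z\in\Lambda_m,\\ \N_0&\text{if }2z\notin\Lambda_m.\end{cases}
\]
A superscript $(k)$ denotes the $k$-th derivative in the elliptic variable.

\begin{theorem}\label{thm:general}
If $(m_1,z_1),\ldots,(m_r,z_r)$ are pairwise inequivalent, then the functions
\[
T^{(k)}(z_j(\tau);m_j\tau)\qquad(1\le j\le r,\ k\in S(m_j,z_j))
\]
are algebraically independent over $\KK$.
\end{theorem}

\begin{remarks*}\leavevmode
\begin{enumerate}
\item The list cannot be enlarged. Each omitted derivative, and each derivative at an equivalent pair, is a $\KK$-linear combination of $1$ and the listed functions (Lemma \ref{lem:linear}). Hence Theorem \ref{thm:general} determines all algebraic relations.
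\item The theorem covers $z=\alpha\tau+\beta$ for all $\alpha,\beta\in\C$, and branches of arbitrary algebraic functions of $\tau$. For example, for fixed $y\in\C$ the series $\sum_{n\ge0}y^nq^{n(n+1)/2}$ lies in $\mathcal D$ only if $y\in\{0,1\}$. Some hypothesis on $z(\tau)$ is needed, since it could otherwise parametrize a zero of $T$.
\end{enumerate}
\end{remarks*}

The classical model for such results is Mahler's theorem \cite{Mah} that $\tau,q,G_2,G_4,G_6$ are algebraically independent. The Galois theory of Hardouin and Singer \cite{HS} treats solutions of $q$-difference equations, such as $T$ as a function of $\zeta$, but that equation is lost once $z$ is tied to $\tau$. We use instead the Stokes phenomenon of $T$ at a rational number. For partial theta series with periodic coefficients, this phenomenon was described by Han, Li, Sauzin, and Sun \cite{HLSS}, following work of Costin and Garoufalidis \cite{CG} on the Kontsevich--Zagier series. The idea of extracting derivations from it, and using them to exclude relations, comes from \'Ecalle's alien calculus \cite{Eca}. Our proof needs no results from that theory.

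We next turn to modularity. Building on work of Bringmann and Nazaroglu \cite{BN}, real-analytic completions of $g_k$, $h_k$, and $u_k$, involving a second variable $w\in\HH$, are given in \cite[Theorems 1.1 and 1.2, Corollary 1.8]{BPvI}. For $h_k$ and $u_k$, the transformation law there is for $\Gamma_0(3)$. Theorem \ref{thm:free} allows us to complete all of $\mathcal U$ at once. As in \cite{BKMN}, our completions do not involve $\overline\tau$ or $\overline w$. To avoid choosing a square root of $w-\tau$, we work on
\[
X:=\left\{(\tau,s)\in\HH\times\C^\times: w:=\tau+\tfrac{is^2}{\pi}\in\HH\right\},\qquad
\gamma(\tau,s):=\left(\frac{a\tau+b}{c\tau+d},\frac{s}{\sqrt{c\tau+d}\sqrt{cw+d}}\right),
\]
where $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL$ and the square roots are principal. This action sends $w$ to $\frac{aw+b}{cw+d}$. On $X$, the derivative $D$ is taken with $w$ fixed. Using the free generators of Theorem \ref{thm:free}, define a derivation of $\mathcal U$ by
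\[
\dd:=-\frac12\frac{\partial}{\partial G_2}-\frac{\partial}{\partial g_2}.
\]

\begin{theorem}\label{thm:comp}
There is an injective homomorphism $f\mapsto f^*$ of $\QM$-algebras from $\mathcal U$ to the meromorphic functions on $X$ with the following properties.
\begin{enumerate}
\item If $f$ has weight $k$ and $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL$, then
\[
f^*(\gamma(\tau,s))=(c\tau+d)^k\sum_{j\ge0}\frac1{j!}\left(\frac{c}{2\pi i(c\tau+d)}\right)^j\left(\dd^jf\right)^*(\tau,s).
\]
\item If $T(0;\tau)\ne0$, then $f^*(\tau,s)\to f(\tau)$ as $\re(s)\to\infty$ with $\im(s)$ bounded.
\item We have $D(f^*)=(Df)^*$.
\end{enumerate}
Moreover, $[\dd,D]$ is multiplication by $k$ in weight $k$, so that $\mathfrak{sl}_2$ acts on $\mathcal U$, and
\begin{equation}\label{eq:dvalues}
\dd g_k=-\delta_{k,2},\qquad \dd h_k=-3\delta_{k,2},\qquad \dd u_k=\tfrac32\delta_{k,2}.
\end{equation}
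\end{theorem}

In particular, $g_k^*$, $h_k^*$, and $u_k^*$ are modular of weight $k$ on the full modular group for $k\ne2$. For these modified completions, the theorem supplies the description sought in Question (4) of \cite[Section 8]{BPvI}. Question (1) there is answered at the end of Section \ref{sec:comp}.

Question (2) of \cite[Section 8]{BPvI} concerns the observed positivity of the Fourier coefficients of $h_k$, and asks for a combinatorial interpretation. The \emph{sites} of a nonempty partition are the rows and the longest columns of its Young diagram. A \emph{$k$-necklace of size $n$} is a sequence of nonempty partitions of total size $n$, with each of the labels $1,\ldots,k$ placed on one of their sites, such that every partition has a labelled column. A site may carry several labels, and labelled sequences which differ by a cyclic rotation are identified. Let $N_k(n)$ be the number of $k$-necklaces of size $n$.

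\begin{theorem}\label{thm:Fourier}
Let $k\in\N$ and write $h_k=-\frac{\delta_{k,1}}2+\sum_{n\ge1}c_k(n)q^n$.
\begin{enumerate}
\item For all $n\in\N$, we have $c_k(n)=\sigma_{k-1}(n)+N_k(n)>0$.
\item As $n\to\infty$, we have
\[
c_k(n)\sim\frac{(k-1)!}{\sqrt2}\left(\frac k{24}\right)^{\frac{k+1}4}n^{-\frac{k+3}4}e^{\pi\sqrt{\frac{2kn}3}}.
\]
\item In contrast, the Fourier coefficients of $g_k$ change sign infinitely often.
\end{enumerate}
\end{theorem}

Section \ref{sec:prelim} collects facts about theta functions, differential fields, and functions on sectors. Theorem \ref{thm:general} is proved in Section \ref{sec:general}, Theorem \ref{thm:free} and Corollary \ref{cor:u} in Section \ref{sec:free}, Theorem \ref{thm:comp} in Section \ref{sec:comp}, and Theorem \ref{thm:Fourier} in Section \ref{sec:Fourier}. Sections \ref{sec:ex} and \ref{sec:q} contain examples and open questions.

\section{Preliminaries}\label{sec:prelim}

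\subsection{Theta functions}
Both $\vartheta$ and $T$ satisfy the heat equation $4\pi i\partial_\tau F=\partial_z^2F$. For $A,B\in\Z$, shifting the index of summation gives
\begin{equation}\label{eq:shift}
T(z+A+B\tau;\tau)-(-1)^{A+B}\zeta^{-B}q^{-\frac{B^2}2}T(z;\tau)\in\C\left[\zeta^{\pm\frac12},q^{\pm\frac18}\right].
\end{equation}
For $\vartheta$, the corresponding difference is zero. From the definitions and the quintuple product identity we have
\begin{equation}\label{eq:parity}
T(z;\tau)-T(-z;\tau)=2\vartheta(z;\tau),\qquad
\mathfrak H(z;\tau)+\mathfrak H(-z;\tau)=2i\eta(\tau)\frac{\vartheta(2z;\tau)}{\vartheta(z;\tau)}.
\end{equation}
For $\gamma\in\SL$ and $J:=c\tau+d$, the classical transformation laws read
\begin{equation}\label{eq:mod}
\eta(\gamma\tau)=\nu_\eta(\gamma)\sqrt J\,\eta(\tau),\qquad
\vartheta\left(\tfrac zJ;\gamma\tau\right)=\nu_\eta^3(\gamma)\sqrt J\,e^{\frac{\pi icz^2}J}\vartheta(z;\tau).
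\end{equation}

\subsection{Differential fields}
We use two standard facts \cite[Chapter II]{Kol}. First, finitely many elements of $\KK$ generate a differential field of finite transcendence degree over $K$. Second, let $Y$ be a finite set in an extension of a differential field $L$ of characteristic zero, and let $L_n$ be generated over $L$ by the derivatives of order less than $n$ of the elements of $Y$. Then
\begin{equation}\label{eq:Kolchin}
\trdeg_LL_n=e_0n+O(1),
\end{equation}
where $e_0\le|Y|$ is the differential transcendence degree. Here $e_0=|Y|$ if and only if the derivatives of all orders of the elements of $Y$ are algebraically independent over $L$.

\begin{lemma}\label{lem:thetaDA}
For each pair $(m,z)$, the functions $\vartheta^{(k)}(z(\tau);m\tau)$, $k\in\N_0$, lie in a differential subfield of $\KK$ of finite transcendence degree over $K$.
\end{lemma}

\begin{proof}
The Weierstrass function is $\wp=-\partial_z^2\log\vartheta+8\pi^2G_2$, and $\wp^{(2)}-6\wp^2$ is a constant multiple of $G_4$. Hence $\QM[\vartheta^{\pm1},\vartheta^{(1)},\vartheta^{(2)},\vartheta^{(3)}]$ is stable under $\partial_z$, and by the heat equation also under $\partial_\tau$. Substituting $(z(\tau);m\tau)$ and adjoining $K$ gives a finitely generated $K$-algebra which is stable under $\frac d{d\tau}$, unless $\vartheta(z(\tau);m\tau)$ vanishes identically. In that case $z\in\Lambda_m$, and by \eqref{eq:theta} we may take the $K$-algebra generated by the values of $\eta,G_2,G_4,G_6$ at $m\tau$.
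\end{proof}

\begin{lemma}\label{lem:linear}
Let $(m,z)$ be a pair, and let $K\subset L\subset\KK$ be a differential field containing all $\vartheta^{(k)}(z(\tau);m\tau)$. Put $y_k:=T^{(k)}(z(\tau);m\tau)$ and $V_k:=L+Ly_0+\dots+Ly_k$, with $V_{-1}:=L$.
\begin{enumerate}
\item The space $V_k$ depends only on the equivalence class of $(m,z)$.
\item If $k\notin S(m,z)$, then $y_k\in V_{k-1}$.
\item We have $\frac{d^j}{d\tau^j}y_k\in\left(\frac m{4\pi i}\right)^jy_{k+2j}+V_{k+2j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by differentiating \eqref{eq:shift} and \eqref{eq:parity}, since $e^{\pi iz(\tau)}$ and $q^{1/8}$ lie in $K$. For (2), let $2z=A+Bm\tau$. The same identities give
\[
T(z+v;m\tau)=T(v-z+A+Bm\tau;m\tau)\equiv(-1)^{A+B+AB}e^{-2\pi iBv}\,T(z-v;m\tau)
\]
modulo $L[[v]]$. Thus $(1-(-1)^{k+A+B+AB})y_k\in V_{k-1}$. This proves (2), because
\begin{equation}\label{eq:S}
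k\in S(m,z)\iff k\equiv A+B+AB\pmod 2.
\end{equation}
The heat equation gives $\frac{d}{d\tau}y_k=\frac{dz}{d\tau}y_{k+1}+\frac m{4\pi i}y_{k+2}$, and (3) follows by induction.
\end{proof}

\subsection{Functions on sectors}
A function on a ray or a sector with vertex $t=0$ is called \emph{moderate} if it is $O(|t|^{-A})$ for some $A$, and \emph{exponentially small} if it is $O(e^{-\varepsilon/|t|})$ for some $\varepsilon>0$, as $t\to0$. The following is a form of Watson's classical uniqueness theorem.

\begin{lemma}\label{lem:Watson}
Let $f$ be holomorphic and moderate for small $|t|$ in an open sector of angle greater than $\pi$. If $f$ is exponentially small on one ray of the sector, then $f=0$.
\end{lemma}

\begin{proof}
We may assume that the sector is $|\arg t|<\frac{\kappa\pi}2$ with $\kappa>1$. Put $t=v^{-\kappa}$ and $F(v):=t^Af(t)$, so that $|F|\le C$ on a half-plane $\re(v)\ge v_0$. For $B>0$, the function $e^{B(v-v_0)}F(v)$ has exponential type. It is bounded by $C$ on the boundary line, and it is bounded on the image of the given ray because $\kappa>1$. That ray cuts the half-plane into two angles smaller than $\pi$. By the Phragm\'en--Lindel\"of principle, the function is bounded in both, and hence bounded by $C$ in the half-plane. Letting $B\to\infty$ gives $F=0$.
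\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

In this section we write $\tau=\xi+it$ and regard elements of $K$ as meromorphic germs at $t=0$.

\subsection{A criterion for Gaussian integrals}
Consider the functions $v^ke^{bv}R(v)$, where $k\in\N_0$, $b\in\mathcal O$, and $R$ is a meromorphic function on $\C$ with a nonzero real period. We require that the poles of $R$ are simple and lie on one horizontal line in $\im(v)\le0$, and that $R$ is bounded as $|\im(v)|\to\infty$. Let $\mathcal A$ be the $K$-span of all such functions. For $f\in\mathcal A$, $\omega\in\C$, and small $t$ with $\re(t)>0$, define
\[
I(f):=\int_{\R+i}f(v)e^{-\frac{\pi v^2}t}dv,\qquad \rho_\omega(f):=\Res_{v=\omega}\left(f(v)+f(-v)\right)\in K.
\]

\begin{proposition}\label{prop:crit}
Let $f_1,\ldots,f_M\in\mathcal A$. Suppose that for every nontrivial $K$-linear combination $f$ of them there are $\omega$ of arbitrarily large real part with $\rho_\omega(f)\ne0$. Then $I(f_1),\ldots,I(f_M)$ are algebraically independent over $K$.
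\end{proposition}

\begin{proof}
We use vector notation: $f:=(f_1,\ldots,f_M)$, $I:=I(f)$, and $\rho_\omega:=\rho_\omega(f)\in K^M$. Let $\Omega$ be the set of nonzero poles of the functions $R(\pm v)$, where $R$ runs through the finitely many periodic functions occurring in $f$. This set lies in finitely many horizontal arithmetic progressions. We can therefore choose $0<2\delta<\theta<\frac\pi8$ such that no point of $\Omega$ has argument within $2\delta$ of $\pm\theta$. Put $\Sigma:=\{\omega\in\Omega:|\arg\omega|<\theta\}$. Since $\Sigma$ contains all points of $\Omega$ of large real part, the hypothesis shows that the vectors $\rho_\omega$ with $\omega\in\Sigma$ span $K^M$. Also, $\rho_\omega=O(|t|^{-A}e^{C|\omega|})$ uniformly in $\omega$, for some $A$ and $C$, and the residues of $f$ satisfy the same bound.

Define
\[
I^\pm:=\int_0^{e^{\pm i\theta}\infty}\left(f(v)+f(-v)\right)e^{-\frac{\pi v^2}t}dv.
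\]
The integrand is regular at $v=0$. Turning the path through angles up to $\delta$ continues $I^\pm$ to a holomorphic and moderate function on the sector $|\arg t\mp2\theta|<\frac\pi2+\delta$. So Lemma \ref{lem:Watson} applies to $P(I^\pm)$ for every $P\in K[X_1,\ldots,X_M]$. For $|\arg t|<\frac\pi4$, the residue theorem gives
\begin{equation}\label{eq:Stokes}
I^-=I^++2\pi i\sum_{\omega\in\Sigma}\rho_\omega e^{-\frac{\pi\omega^2}t}.
\end{equation}

Now let $t>0$, and move the path $\R+i$ to the line $e^{i\theta}\R$, indented above the origin. The poles which are crossed lie in $-\Sigma$, so their total contribution is exponentially small. Hence $I-\kappa-I^+$ is exponentially small for $t>0$, where $\kappa:=-\pi i\Res_{v=0}f\in K^M$. If $P(I-\kappa)=0$, then $P(I^+)$ is exponentially small for $t>0$, and so it vanishes. It therefore suffices to show that the ideal
\[
\mathfrak p:=\left\{P\in K[X_1,\ldots,X_M]:P(I^+)=0\right\}
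\]
is zero. The same argument, applied to \eqref{eq:Stokes}, shows that $P(I^-)=0$ for all $P\in\mathfrak p$.

We claim that $\mathfrak p$ is stable under $\partial_\omega:=\sum_{j=1}^M\rho_\omega(f_j)\frac{\partial}{\partial X_j}$ for each $\omega\in\Sigma$. Avoiding countably many values, choose $\varphi$ with $|\varphi|<\frac\pi8$ such that the numbers $\re(\omega^2e^{-i\varphi})$, $\omega\in\Sigma$, are distinct. They are at least $\cos(\frac{3\pi}8)|\omega|^2$, so we can list $\Sigma$ as $\omega_1,\omega_2,\ldots$ in their increasing order. We work on the ray $\arg t=\varphi$. Suppose that the claim holds for $\omega_1,\ldots,\omega_{n-1}$, let $P\in\mathfrak p$, and put
\[
Y:=I^++2\pi i\sum_{j<n}\rho_{\omega_j}e^{-\frac{\pi\omega_j^2}t}.
\]
By Taylor's formula, $P(Y)$ is a finite sum of multiples of the functions $(\partial_{\omega_1}^{a_1}\cdots\partial_{\omega_{n-1}}^{a_{n-1}}P)(I^+)$. Hence $P(Y)=0$. Moreover, $Y-I^+$ is exponentially small, and \eqref{eq:Stokes} gives $I^--Y=2\pi ie^{-\pi\omega_n^2/t}(\rho_{\omega_n}+\mathcal E_1)$ with $\mathcal E_1$ exponentially small. Expanding $P$ at $Y$, we obtain
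\[
0=P(I^-)-P(Y)=2\pi ie^{-\frac{\pi\omega_n^2}t}\left((\partial_{\omega_n}P)(I^+)+\mathcal E_2\right)
\]
with $\mathcal E_2$ exponentially small. Lemma \ref{lem:Watson} yields $\partial_{\omega_n}P\in\mathfrak p$, and the claim follows by induction.

Since the $\rho_\omega$ span $K^M$, the ideal $\mathfrak p$ is stable under every $\frac\partial{\partial X_j}$. A nonzero element of $\mathfrak p$ of least degree would thus lie in $K$, which is absurd.
\end{proof}

\subsection{The partial theta function near a rational number}
Let $m\in\N$, and suppose that $\xi=\frac{8a}N$, where $a\in\Z$ and $N\in\N$ is coprime to $2am$. Put $\Pi:=\frac1N(\frac12+\Z)$. The series $R_m(y):=T(y;m\xi)$ converges for $\im(y)>0$. The following integral representation should be compared with \cite[Theorem 1]{HLSS}.

\begin{lemma}\label{lem:int}
The function $R_m$ continues to an even meromorphic function of period $2$ which tends to $0$ as $|\im(y)|\to\infty$. Its poles are simple and are exactly the points of $\Pi$. For $t,\varepsilon>0$, we have
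\begin{equation}\label{eq:int}
\sqrt{mt}\,T(z;m\tau)=\int_{\R+i\varepsilon}R_m(y)e^{-\frac{\pi(y-z)^2}{mt}}dy.
\end{equation}
For $y\in\Pi$, let $\varrho(y)$ be the residue of $R_m$ at $y$, and put $E_y(z):=\varrho(y)e^{-\frac{\pi(y-z)^2}{mt}}$. Then, for $A,B\in\Z$,
\begin{equation}\label{eq:E}
E_{-y}(-z)=-E_y(z),\qquad E_{y+A+Bm\xi}(z+A+Bm\tau)=(-1)^{A+B}e^{-2\pi iBz-\pi iB^2m\tau}E_y(z).
\end{equation}
\end{lemma}

\begin{proof}
For $\nu\in\frac12+\Z$, let $\alpha(\nu):=\sin(\pi\nu)e^{\pi im\xi\nu^2}$. Then $\alpha(\nu+N)=\alpha(-\nu)=-\alpha(\nu)$, and so
\[
R_m(y)=2i\sum_{\nu>0}\alpha(\nu)e^{2\pi i\nu y}=\frac i{\cos(\pi Ny)}\sum_{0<\nu<N}\alpha(\nu)e^{\pi i(2\nu-N)y}.
\]
This gives the first assertion, and shows that the poles are simple and lie in $\Pi$. By Liouville's theorem there is at least one pole. Relation \eqref{eq:shift} also holds for $R_m$, with $m\xi$ in place of $\tau$, and taking residues gives
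\[
\varrho(y+A+Bm\xi)=(-1)^{A+B}e^{-2\pi iBy-\pi iB^2m\xi}\varrho(y).
\]
As $\Z+\Z m\xi=\frac1N\Z$, it follows that $\varrho$ vanishes nowhere on $\Pi$. Together with $\varrho(-y)=-\varrho(y)$, this also gives \eqref{eq:E}. Finally, \eqref{eq:int} follows by integrating the series for $R_m$ term by term.
\end{proof}

\subsection{Algebraic independence}

\begin{proof}[Proof of Theorem \ref{thm:general}]
A nontrivial relation among germs at $\xi$ gives one at every nearby real number. We may thus assume that $\xi=\frac{8a}N$ with $N$ coprime to $2am_1\cdots m_r$, since such numbers are dense. Put $y_{j,k}:=T^{(k)}(z_j(\tau);m_j\tau)$, $S_j:=S(m_j,z_j)$, and
\[
Y_n:=\left(y_{j,k}:1\le j\le r,\ k\in S_j,\ k<2n\right).
\]
This family has $en$ members, where $e:=|Y_1|$. By Lemma \ref{lem:linear}, the field $\KK(Y_n)$ depends only on the classes of the pairs. Replacing $z_j$ by $-z_j$ if necessary, we may therefore assume that $\beta_j:=z_j(\xi)$ satisfies $\im(\beta_j)\ge0$.

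\smallskip
\emph{Independence over $K$.} Differentiate \eqref{eq:int} in $z$ and substitute $y=\beta_j+\sqrt{m_j}\,v$. We get $\sqrt t\,y_{j,k}=I(f_{j,k})$, where
\[
f_{j,k}(v)e^{-\frac{\pi v^2}t}=R_{m_j}\left(\beta_j+\sqrt{m_j}\,v\right)\left[\partial_z^k\exp\left(-\frac{\pi(\beta_j+\sqrt{m_j}\,v-z)^2}{m_jt}\right)\right]_{z=z_j}.
\]
We have $f_{j,k}\in\mathcal A$, because $(z_j-\beta_j)/t\in\mathcal O$ and $\im(\beta_j)\ge0$. We check the hypothesis of Proposition \ref{prop:crit}.

Let $f=\sum_j\sum_{k\in S_j}c_{j,k}f_{j,k}$ be a finite nontrivial $K$-linear combination, and suppose that $\rho_\omega(f)=0$ whenever $\re(\omega)$ is large. Put $\mathcal L_j:=\sum_kc_{j,k}\partial_z^k$. After renumbering, $\mathcal L_1\ne0$. Let $k_1\in S_1$ be its order, and write $m:=m_1$ and $\beta:=\beta_1$. We take $\omega=(y-\beta)/\sqrt m$ with $y\in\Pi$ large.

If $m_j\ne m$, then $\sqrt{m_j/m}$ is irrational. The progression containing the poles of $f_{j,k}(v)$, or of $f_{j,k}(-v)$, then contains at most one of our points $\omega$, so these $j$ do not contribute for large $y$. If $m_j=m$ and $\epsilon\in\{\pm1\}$, then $f_{j,k}(\epsilon v)$ can have a pole at $\omega$ only if $\epsilon\beta_j-\beta\in\frac1N\Z$. For each such $(j,\epsilon)$, choose integers $A$ and $B$, independent of $y$, with $\epsilon\beta_j-\beta=A+Bm\xi$. For $(1,+)$ we take $A=B=0$. By \eqref{eq:E}, the contribution of $(j,\epsilon)$ to $\sqrt m\,e^{-\pi\omega^2/t}\rho_\omega(f)$ is
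\begin{equation}\label{eq:contr}
\left[\mathcal L_j\left(E_{y+A+Bm\xi}(\epsilon z)\right)\right]_{z=z_j}
=\left[\mathcal L_j\left((-1)^{A+B}e^{-2\pi iB\tilde z-\pi iB^2m\tau}E_y(\tilde z)\right)\right]_{z=z_j},
\end{equation}
where $\tilde z:=\epsilon z-A-Bm\tau$. Here
\[
E_y(\tilde z)=\varrho(y)e^{-\frac{\pi\omega^2}t}\exp\left(\frac{2\pi(y-\beta)(\tilde z-\beta)-\pi(\tilde z-\beta)^2}{mt}\right).
\]
The germ $\tilde z_{j,\epsilon}:=\epsilon z_j-A-Bm\tau$ takes the value $\beta$ at $\xi$, so $\mu_{j,\epsilon}:=\frac{2\pi}{mt}(\tilde z_{j,\epsilon}-\beta)$ lies in $\mathcal O$. Hence \eqref{eq:contr} equals $\varrho(y)e^{-\pi\omega^2/t}p_{j,\epsilon}(y)e^{\mu_{j,\epsilon}y}$ for some $p_{j,\epsilon}\in K[y]$, and $p_{1,+}$ has degree exactly $k_1$. Since $\varrho(y)\ne0$, we obtain
\[
\sum_{(j,\epsilon)}p_{j,\epsilon}(y)e^{\mu_{j,\epsilon}y}=0\qquad\text{for }y=\tfrac1N\left(n+\tfrac12\right)\text{ and all large }n\in\N.
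\]

This is an exponential polynomial in $n$ over the field $K$, with bases $e^{\mu_{j,\epsilon}/N}\in K^\times$. So the terms with any one base sum to zero. If $(j,\epsilon)$ has the same base as $(1,+)$, then $\mu_{j,\epsilon}-\mu_{1,+}\in2\pi iN\Z$, that is,
\[
\tilde z_{j,\epsilon}-z_1\in\Z Nm(\tau-\xi)\subset\Lambda_m.
\]
By inequivalence this forces $j=1$, and it forces $\epsilon=+1$ unless $2z_1\in\Lambda_m$. If $2z_1\notin\Lambda_m$, then we get $p_{1,+}=0$, a contradiction. Otherwise write $-2z_1=A+Bm\tau$, and use these $A$ and $B$ for $(1,-)$. Then $\tilde z_{1,-}=z_1$, and we get $p_{1,+}+p_{1,-}=0$. But by \eqref{eq:contr}, the ratio of the coefficients of $y^{k_1}$ in $p_{1,-}$ and $p_{1,+}$ is
\[
(-1)^{k_1+A+B}e^{-2\pi iBz_1-\pi iB^2m\tau}=(-1)^{k_1+A+B+AB},
\]
which equals $1$ by \eqref{eq:S}. This is again a contradiction. Thus Proposition \ref{prop:crit} applies. As $\sqrt t$ is algebraic over $K$, each $Y_n$ is algebraically independent over $K$.

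\smallskip
\emph{Independence over $\KK$.} Let $L\subset\KK$ be a differential field of finite transcendence degree $d$ over $K$ which contains all $\vartheta^{(k)}(z_j(\tau);m_j\tau)$. By Lemma \ref{lem:thetaDA}, every finite subset of $\KK$ lies in such a field. By Lemma \ref{lem:linear} (2) and (3), the field $L_n:=L(Y_n)$ is generated over $L$ by the derivatives of order less than $n$ of the members of $Y_1$. The first part gives $\trdeg_LL_n\ge en-d$ for all $n$. Hence $e_0=e$ in \eqref{eq:Kolchin}, and so $\trdeg_LL_n=en$ for all $n$. Thus $Y_n$ is algebraically independent over $L$.
\end{proof}

\section{Proofs of Theorem \ref{thm:free} and Corollary \ref{cor:u}}\label{sec:free}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Insert \eqref{eq:theta} and \eqref{eq:gh} into \eqref{eq:parity}. The terms of lowest order give $g_1=-i\eta^3/T(0;\tau)$ and $\mathfrak H(0;\tau)=2i\eta$. With these values, \eqref{eq:parity} becomes
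\[
e^{-\mathbf g(x)}-e^{-\mathbf g(-x)}=-2g_1xe^{-2\mathbf G(x)},\qquad e^{-\mathbf h(x)}+e^{-\mathbf h(-x)}=2e^{2\mathbf G(x)-2\mathbf G(2x)},
\]
which is \eqref{eq:rel}. The coefficient of $x^k$ in \eqref{eq:rel} expresses $g_k$ for odd $k\ge3$, and $h_k$ for even $k$, as a polynomial over $\QM$ in the $g_j$, respectively the $h_j$, with $j<k$. Taking the logarithm of the second identity also shows that $G_k\in\mathcal H$ for all $k$. Hence $\mathcal U$ is generated by $G_2,G_4,G_6$ and the functions listed in (1).

We apply Theorem \ref{thm:general} to the pairs $(1,0)$ and $(3,\tau)$, noting that $S(3,\tau)=\N_0$. Splitting the series for $\mathfrak H$ modulo $6$ and using \eqref{eq:parity}, we find
\begin{align*}
q^{-\frac16}\mathfrak H(z;\tau)&=\zeta^{-1}T(3z-\tau;3\tau)-\zeta T(3z+\tau;3\tau)\\
&=\zeta^{-1}T(\tau-3z;3\tau)-\zeta T(\tau+3z;3\tau)+2\zeta^{-1}\vartheta(3z-\tau;3\tau).
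\end{align*}
For odd $k$, the function $\mathfrak H^{(k)}(0;\tau)$ is therefore $-2\cdot3^kq^{1/6}T^{(k)}(\tau;3\tau)$ plus a $\KK$-linear combination of $1$ and the $T^{(j)}(\tau;3\tau)$ with $j<k$. So the $2n+1$ functions
\[
T^{(2j)}(0;\tau)\quad(0\le j\le n),\qquad \mathfrak H^{(2j-1)}(0;\tau)\quad(1\le j\le n)
\]
are algebraically independent over $\KK$. By \eqref{eq:gh} and the previous paragraph, they lie in the field generated over $\KK$ by the $2n+1$ functions $g_1,g_2,g_4,\ldots,g_{2n},h_1,h_3,\ldots,h_{2n-1}$. The latter are thus algebraically independent over $\KK\supset\mathcal D$. Since $G_2,G_4,G_6\in\mathcal D$ are algebraically independent over $\C$, this proves (1).

Consider the $\QM$-algebra defined by symbols $g_k$ and $h_k$ subject to \eqref{eq:rel}. It maps onto $\mathcal U$, and it is generated by the symbols listed in (1). Their images are algebraically independent over $\QM$, so the map is an isomorphism. This proves (2).

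For (3), apply the endomorphism of $\mathcal U$ which sends $g_1$ to $0$ and fixes the other free generators. It fixes $\mathcal H$ pointwise, and by \eqref{eq:rel} it kills $g_k$ for every odd $k$. Hence $\mathcal T\cap\mathcal H\subset\C[g_2,g_4,\ldots]\cap\mathcal H=\C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:u}]
In \cite[Section 6]{BPvI}, an identity from \cite[Proposition 2.1]{KL} is brought into the form
\begin{equation}\label{eq:u}
e^{2\mathbf u(x)}=e^{2\mathbf G(x)-\mathbf g(2x)}+2g_1xe^{-\mathbf h(x)}.
\end{equation}
Thus $u_k$ has weight $k$, and $u_k+2^{k-1}g_k\in\mathcal H[g_1,\ldots,g_{k-1}]$ for $k\ge2$. Replacing $g_2,g_4,\ldots$ by $u_2,u_4,\ldots$ is therefore an invertible triangular change of the generators in Theorem \ref{thm:free}.
\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}

\subsection{Completions of $T$ and $\mathfrak H$}
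Let $\chi_1:=(\frac{-4}\cdot)$, $\chi_3:=(\frac{12}\cdot)$, $F_1:=T$, and $F_3:=\mathfrak H$. For $m\in\{1,3\}$, define
\[
F_m^*(z;\tau,s):=i\sum_{n\in\Z}\chi_m(n)\left(1+\erf(Z_n)\right)\zeta^{\frac n2}q^{\frac{n^2}{8m}},\qquad Z_n:=\frac{ns}{2\sqrt m}+\frac{\pi i\sqrt m\,z}s,
\]
where $\erf(Z):=\frac2{\sqrt\pi}\int_0^Ze^{-y^2}dy$. This is the construction of \cite{BN}, with $\im(z)/\im(\tau)$ replaced by $z/(\tau-w)$.

\begin{proposition}\label{prop:F}
The function $F_m^*$ is holomorphic on $\C\times X$ and has the following properties.
\begin{enumerate}
\item It tends to $F_m$, locally uniformly in $z$, as $\re(s)\to\infty$ with $\im(s)$ bounded.
\item The identities \eqref{eq:parity} hold with $F_1^*$ and $F_3^*$ in place of $T$ and $\mathfrak H$.
\item For fixed $w$, we have $4\pi im\,\partial_\tau F_m^*=\partial_z^2F_m^*$.
\item For $\gamma\in\SL$ and $J=c\tau+d$, we have
\[
F_m^*\left(\tfrac zJ;\gamma(\tau,s)\right)=\nu_\eta^{3/m}(\gamma)\sqrt J\,e^{\frac{\pi imcz^2}J}F_m^*(z;\tau,s).
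\]
\end{enumerate}
\end{proposition}

\begin{proof}
We have $|\erf(Z)|\le\frac2{\sqrt\pi}|Z|\max(1,|e^{-Z^2}|)$ and
\begin{equation}\label{eq:gauss}
e^{-Z_n^2}\zeta^{\frac n2}q^{\frac{n^2}{8m}}=e^{\frac{\pi^2mz^2}{s^2}}e^{\frac{\pi in^2w}{4m}},
\end{equation}
so the series converges locally uniformly. As $\erf(Z_n)\to\operatorname{sgn}(n)$, the same bounds give (1) by dominated convergence.

Write $F_m^*=\theta_m+\Psi_m$, where $\Psi_m$ collects the terms containing $\erf$. Then $\theta_1=\vartheta$ and $\theta_3(z)=i\eta\vartheta(2z)/\vartheta(z)$. Changing $n$ to $-n$ shows that $\Psi_1$ is even and $\Psi_3$ is odd in $z$, which gives (2).

For fixed $w$ we have $\partial_\tau s=\frac{\pi i}{2s}$. Part (3) holds term by term. Indeed, it reduces to
\[
4\pi im\,\partial_\tau Z_n=2\pi in\,\partial_zZ_n-2Z_n(\partial_zZ_n)^2,
\]
and both sides equal $-\pi^2\sqrt m\,ns^{-1}+2\pi^3im^{3/2}zs^{-3}$.

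By \eqref{eq:mod}, part (4) holds for $\theta_m$, so it remains to treat $\Psi_m$. For fixed $z$ and $\tau$, equation \eqref{eq:gauss} and the series expansions of $\eta^3$ and $\eta$ give
\begin{equation}\label{eq:ds}
\partial_s\Psi_1=\frac{2i}{\sqrt\pi}e^{\frac{\pi^2z^2}{s^2}}\eta^3(w),\qquad
\partial_s\Psi_3=4\sqrt{3\pi}\,\frac z{s^2}e^{\frac{3\pi^2z^2}{s^2}}\eta(w).
\end{equation}
Put $J_w:=cw+d$, $\tilde z:=z/J$, and $\tilde s:=s/(\sqrt J\sqrt{J_w})$. Then
\[
\frac{\partial\tilde s}{\partial s}=\frac{\sqrt J}{J_w\sqrt{J_w}},\qquad
\frac{\tilde z}{\tilde s^2}=J_w\frac z{s^2},\qquad
\frac{\pi^2\tilde z^2}{\tilde s^2}=\frac{\pi^2z^2}{s^2}+\frac{\pi icz^2}J.
\]
By \eqref{eq:mod} and \eqref{eq:ds}, the two sides of (4), with $\Psi_m$ in place of $F_m^*$, have the same derivative in $s$. Both are odd in $s$, and the set $\{s:(\tau,s)\in X\}$ is connected and stable under $s\mapsto-s$. Their difference is an odd constant, so it is zero.
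\end{proof}

\subsection{The completion of $\mathcal U$}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
We have $\dd\mathbf G(x)=-\frac{x^2}4$, $\dd\mathbf g^+(x)=-\frac{x^2}2$, and $\dd\mathbf h^-(x)=\dd g_1=0$. Applying $\dd$ to \eqref{eq:rel} gives $\dd\mathbf g^-(x)=0$ and $\dd\mathbf h^+(x)=-\frac{3x^2}2$. It follows that $\dd$ multiplies both terms on the right of \eqref{eq:u} by $\frac{3x^2}2$. This proves \eqref{eq:dvalues}. Then \eqref{eq:D} gives $[\dd,D]g_k=kg_k$ and $[\dd,D]h_k=kh_k$, which determines the derivation $[\dd,D]$.

Define $g_k^*$ and $h_k^*$ by \eqref{eq:gh}, with $F_1^*$ and $F_3^*$ in place of $T$ and $\mathfrak H$. By Proposition \ref{prop:F} (1), these are meromorphic on $X$ and tend to $g_k$ and $h_k$ when $T(0;\tau)\ne0$. The derivation of \eqref{eq:rel} used only \eqref{eq:theta} and \eqref{eq:parity}, so they satisfy \eqref{eq:rel} by Proposition \ref{prop:F} (2). By Theorem \ref{thm:free} (2), the assignment $g_k\mapsto g_k^*$, $h_k\mapsto h_k^*$ therefore extends to a homomorphism of $\QM$-algebras. It satisfies (2), and so it is injective.

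For $(f,m)\in\{(g,1),(h,3)\}$, Proposition \ref{prop:F} (3) says that $2mD\mathbf f^*-\partial_x^2\mathbf f^*+(\partial_x\mathbf f^*)^2$ is independent of $x$. Hence the $f_k^*$ satisfy \eqref{eq:D}. This proves (3), because the $g_k$ and $h_k$ generate $\mathcal U$. Taking logarithms in Proposition \ref{prop:F} (4) gives
\[
J^{-k}f_k^*(\gamma(\tau,s))=f_k^*(\tau,s)-m\delta_{k,2}\frac c{2\pi iJ}.
\]
By \eqref{eq:dvalues}, this is (1) for $g_k$ and $h_k$. The general case follows, since both sides of (1) are multiplicative in $f$.
\end{proof}

\begin{remark*}
The completion $\widehat{\mathfrak H}$ of \cite[Proposition 3.2]{BPvI} is itself modular on $\SL$. To see this, replace $z$ by $z-v$ in $Z_n$. The resulting function satisfies
\[
\partial_vF_m^*=-\frac{2i\sqrt{\pi m}}s\,e^{\frac{\pi^2m(z-v)^2}{s^2}}\theta_m(v;w).
\]
Let $\gamma$ send $v$ to $v/J_w$. The exponent then increases by $\pi imc(z^2/J-v^2/J_w)$, and $dv/s$ is multiplied by $\sqrt J/\sqrt{J_w}$. By \eqref{eq:mod}, the two sides of Proposition \ref{prop:F} (4) have the same derivative in $v$. They agree at $v=0$, and hence for all $v$. Now write $z=\alpha\tau+\beta$ with $\alpha,\beta\in\R$ and take $v=\alpha w+\beta$, a choice which is compatible with the action of $\gamma$. For $s=-i\sqrt{\pi i(w-\tau)}$, this turns $F_3^*$ into $\widehat{\mathfrak H}$. Since changing the sign of $s$ in $F_3^*$ amounts to changing the signs of $z$ and $v$, the cited proposition holds on all of $\SL$, with multiplier $\nu_\eta$. Thus the vector-valued form in Question (1) of \cite[Section 8]{BPvI} needs no further components.
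\end{remark*}

\section{Proof of Theorem \ref{thm:Fourier}}\label{sec:Fourier}

\subsection{A factorization}
For a nonempty partition $\lambda$, let $|\lambda|$, $\ell(\lambda)$, and $\sm(\lambda)$ be its size, its length, and its smallest part. Its diagram has $\ell(\lambda)$ rows and $\sm(\lambda)$ longest columns. The next lemma rearranges a classical identity, which also underlies Zagier's work \cite{Zag01}. Factorizations of this kind were used to prove positivity for other partial theta series by Sokal \cite{Sok} and by Raghava \cite{Rag}.

\begin{lemma}\label{lem:fact}
We have
\[
\frac{\mathfrak H(z;\tau)}{2i\zeta^{\frac12}q^{\frac1{24}}}=(\zeta q)_\infty\left(1-Q(\zeta;q)\right),\qquad
Q(\zeta;q):=\sum_{\lambda\ne\emptyset}\left(\zeta^{\ell(\lambda)+\sm(\lambda)}-\zeta^{\ell(\lambda)}\right)q^{|\lambda|}.
\]
\end{lemma}

\begin{proof}
Franklin's involution on partitions into distinct parts \cite[Section 1.3]{And} changes the length by one, and preserves the size and the sum of the length and the largest part. Its exceptional partitions are $(2j-1,\ldots,j)$ and $(2j,\ldots,j+1)$. Sorting by the largest part $n$, we obtain
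\[
1-\sum_{n\ge1}\zeta^{n+1}q^n(\zeta q)_{n-1}=1+\sum_{j\ge1}(-1)^j\left(\zeta^{3j-1}q^{\frac{j(3j-1)}2}+\zeta^{3j}q^{\frac{j(3j+1)}2}\right)=\frac{\mathfrak H(z;\tau)}{2i\zeta^{\frac12}q^{\frac1{24}}}.
\]
By telescoping, $(\zeta q)_\infty=1-\sum_{n\ge1}\zeta q^n(\zeta q)_{n-1}$. The left-hand side above is therefore
\[
(\zeta q)_\infty\left(1-\sum_{n\ge1}(\zeta^n-1)\frac{\zeta q^n}{(\zeta q^n)_\infty}\right).
\]
Finally, $\zeta q^n/(\zeta q^n)_\infty$ is the sum of $\zeta^{\ell(\lambda)}q^{|\lambda|}$ over all $\lambda$ with $\sm(\lambda)=n$.
\end{proof}

\subsection{Signs and growth of the coefficients}

\begin{proof}[Proof of Theorem \ref{thm:Fourier}]
(1) By Lemma \ref{lem:fact}, up to a term independent of $x$ we have
\[
\mathbf h(x)=-\frac x2+\sum_{a,b\ge1}\frac{e^{ax}q^{ab}}a+\sum_{r\ge1}\frac{Q(e^x;q)^r}r.
\]
The coefficient of $\frac{x^k}{k!}q^n$ in the first sum is $\sigma_{k-1}(n)$. The coefficient of $\frac{x^j}{j!}$ in the term of $Q(e^x;q)$ indexed by $\lambda$ is $q^{|\lambda|}$ times $(\ell(\lambda)+\sm(\lambda))^j-\ell(\lambda)^j$. This number counts the placements of $j$ labels on the sites of $\lambda$ which use a column. Hence $Q(e^x;q)^r$ is the exponential generating function of sequences of $r$ such labelled partitions. Every partition carries a label, so rotations act freely on these sequences. The second sum thus contributes $N_k(n)$.

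(2) Let $p_r(n)$ be the coefficient of $q^n$ in $(q)_\infty^{-r}$, and put $p:=p_1$. For $r\in\N$, Meinardus' theorem \cite[Theorem 6.2]{And} gives
\begin{equation}\label{eq:pr}
p_r(n)\sim\frac1{\sqrt2}\left(\frac r{24}\right)^{\frac{r+1}4}n^{-\frac{r+3}4}e^{\pi\sqrt{\frac{2rn}3}}.
\end{equation}
So we must show that $N_k(n)\sim(k-1)!\,p_k(n)$. A necklace of size $n$ has at most $2n$ sites. Those with $r<k$ partitions therefore number at most $(2n)^kp_r(n)=o(p_k(n))$. In all other necklaces there are $k$ partitions, each with exactly one label, which lies on a column. Their number is
\[
(k-1)!\sum_{n_1+\dots+n_k=n}a(n_1)\cdots a(n_k),\qquad\text{where } a(n):=\sum_{\lambda\vdash n}\sm(\lambda)\text{ and }a(0):=0.
\]
Given $\lambda\vdash n$ and $1\le j<\sm(\lambda)$, replace one smallest part by the parts $j$ and $\sm(\lambda)-j$. This map is at most two-to-one, and the resulting partition has at most two parts equal to $1$. Hence $0\le a(n)-p(n)\le2(p(n)-p(n-3))$ for $n\ge3$, and \eqref{eq:pr} gives $a(n)\sim p(n)$. This settles $k=1$. For $k\ge2$ and fixed $n_0$, the terms with some $n_j\le n_0$ contribute $O(p_{k-1}(n))=o(p_k(n))$, both to the sum above and to the same sum with $p$ in place of $a$, which equals $p_k(n)$. Letting $n_0\to\infty$ proves the claim.

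(3) Take $\xi=0$ and $m=N=1$ in Lemma \ref{lem:int}, so that $R_1(y)=i/\cos(\pi y)$. Integration by parts in \eqref{eq:int} gives
\[
T^{(j)}(0;it)=\frac1{\sqrt t}\int_{\R+i}R_1^{(j)}(y)e^{-\frac{\pi y^2}t}dy.
\]
Move the path to the rays $\arg y=\frac{7\pi}8$ and $\arg y=\frac\pi8$, and rescale by $\sqrt t$. This shows that $T^{(j)}(0;it)\to R_1^{(j)}(0)$ as $t\to0^+$. We have $R_1(0)\ne0$, and $T(0;it)\ne0$ for $t>0$, since it is a multiple of an alternating series with strictly decreasing terms. As a function of $q$, the series $g_k$ is therefore regular and bounded on $[0,1)$.

Suppose that its coefficients were eventually nonnegative, or eventually nonpositive. By Pringsheim's theorem its radius of convergence is then at least $1$, and by boundedness its coefficients are summable. Apart from the constant term they are integers \cite[Theorem 1.5]{BPvI}, so $g_k\in\C[q]\subset\mathcal D$. Theorem \ref{thm:free} gives $\mathcal U\cap\mathcal D=\QM$, and hence $\mathcal T\cap\mathcal D=\C$. This is a contradiction, because the coefficient of $q$ in $g_k$ is $1$.
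\end{proof}

\section{Examples}\label{sec:ex}

In terms of the free generators, \eqref{eq:rel} and \eqref{eq:u} give
\begin{align*}
g_3&=3g_1(g_2-2G_2)-g_1^3,& h_2&=6G_2+h_1^2,\\
u_2&=G_2-2g_2+2g_1^2-2g_1h_1,& h_4&=30G_4+4h_1h_3-2h_1^4.
\end{align*}
If $\mathcal U_k$ denotes the part of $\mathcal U$ of weight $k$, then Theorem \ref{thm:free} yields
\[
\sum_{k\ge0}\dim(\mathcal U_k)y^k=\frac{\prod_{n\ge1}(1-y^n)^{-1}}{(1-y)(1-y^2)(1-y^4)(1-y^6)}=1+2y+5y^2+9y^3+18y^4+30y^5+53y^6+\cdots.
\]
A $k$-necklace of size $2$ is built on the partition $(2)$, on the partition $(1,1)$, or on two copies of $(1)$. There are $3^k-1$, $3^k-2^k$, and $\frac12(4^k-2\cdot3^k+2^k)$ of these, respectively. Adding $\sigma_{k-1}(2)$ gives $c_k(2)=2^{2k-1}+3^k$. The values $5,17,59,209,\ldots$ agree with the expansions in \cite[Section 7]{BPvI}.

\section{Questions for future research}\label{sec:q}

We close with two problems which our method leaves open.
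\begin{enumerate}
\item Does Theorem \ref{thm:general} remain true if the $z_j$ are only assumed to be holomorphic elements of $\KK$? This would allow points $z(\tau)$ for which the real line is a natural boundary.
\item For an odd prime $p$, the Fourier expansions in \cite[Theorems 1.5 and 1.6]{BPvI} give $g_{k+p-1}\equiv g_k$ and $h_{k+p-1}\equiv h_k\pmod p$ for $k\ge2$. What is the ideal of all algebraic relations among the reductions of the $g_k$ and $h_k$ modulo $p$?
\end{enumerate}

\end{document}
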